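\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand*{\Cst}{\textup C^*}
\newcommand*{\red}{\textup r}
\newcommand*{\Cred}{\textup C^*_\textup r}
\newcommand*{\Cont}{\textup C}
\newcommand*{\B}{\mathcal B}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\T}{\mathbb T}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\FCH}{FCH}
\DeclareMathOperator{\Rad}{Rad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
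\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Detection of ideals and aperiodicity]{Detection of ideals and
  aperiodicity: from cyclic groups to all discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fell bundle; ideal intersection property; aperiodic;
  topologically free; injective envelope; twisted group algebra}
\subjclass[2020]{Primary 46L55; Secondary 46L40}

\begin{document}

\begin{abstract}
  We characterise when the unit fibre~\(A\) of a Fell bundle~\(\B\)
  over an arbitrary discrete group~\(G\) detects ideals in
  \(\Cred(\B)\). The criterion involves only the invariant ideals in a
  bundle of twisted group \(\Cst\)-algebras, whose groups are trivial
  exactly when~\(\B\) is aperiodic. For a class of groups that contains
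  the hyperbolic groups, CAT(0) groups and mapping class groups, we
  reduce it to an explicit condition that was known to characterise
  detection of ideals for FC-hypercentral groups. If~\(G\) is linear or
  all its amenable subgroups are elementary amenable, then detection of
  ideals and aperiodicity agree for all Fell bundles over~\(G\) if and
  only if~\(G\) is finite of square-free order, infinite cyclic or
  infinite dihedral. We also construct an aperiodic action of~\(\Z\) on
  a non-separable \(\Cst\)-algebra that is trivial on the spectrum.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Olesen and Pedersen \cite{OP2,OP3} proved that an action of~\(\Z\) on a
separable \(\Cst\)-algebra~\(A\) is pointwise properly outer if and only
if~\(A\) \emph{detects ideals} in the crossed product, that is, every
non-zero ideal has non-zero intersection with~\(A\). Kwa\'sniewski and
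Meyer \cite[Theorem~9.12]{KM} extended this to Fell bundles
\(\B=(B_g)_{g\in G}\) with unit fibre \(A\defeq B_e\). Their theorem
says that detection of ideals in \(\Cred(\B)\), aperiodicity and
topological freeness are equivalent under two assumptions: the
group~\(G\) is~\(\Z\) or cyclic of square-free order, and~\(A\) has an
essential ideal that is separable or of Type~I. The purpose of this
article is to find out what happens without these assumptions.

A good deal is known already. Topological freeness always implies
aperiodicity~\cite{KM2}. For the above cyclic groups, detection of ideals
and aperiodicity are equivalent for any~\(A\), see
\cite[Corollary~8.6]{GU} and \cite[Theorem~3.7]{KM3}. This fails for the
other finite cyclic groups \cite[Proposition~9.7]{GU}. So other groups
call for a different criterion. Kawabe~\cite{Kawabe} found one for
actions on commutative \(\Cst\)-algebras, and in the minimal case it can
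now be expressed through stabiliser groups \cite{HK,BrayK}. For
noncommutative~\(A\), Kennedy and Schafhauser~\cite{KS} relate detection
of ideals to equivariant pseudo-expectations, and they obtain a dynamical
criterion when a cohomological obstruction vanishes. Geffen and
Ursu~\cite{GU} treat all actions of groups with finite conjugacy classes.
The closest earlier work is that of Kennedy, Kroell and
Sehnem~\cite{KKS}. They pose the problem of characterising detection of
ideals for all discrete groups, and solve it for FC-hypercentral groups.

We now describe our results. To any Fell bundle over any discrete
group~\(G\) we attach a compact \(G\)-space~\(X\), subgroups
\(N_x\subseteq G\) for \(x\in X\), and a \(G\)-\(\Cst\)-algebra
\(D\supseteq\Cont(X)\), which is a bundle of twisted group
\(\Cst\)-algebras of the groups~\(N_x\). We call~\(D\) the \emph{inner
part} of~\(\B\). The Fell bundle is aperiodic if and only if
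\(D=\Cont(X)\). Our first main result is that~\(A\) detects ideals in
\(\Cred(\B)\) if and only if \(\Cont(X)\) detects \(G\)-invariant ideals
in~\(D\) (Theorem~\ref{the:main}). There is no assumption on \(G\),
\(A\) or the twist. In particular, a reduced crossed product of a simple
\(\Cst\)-algebra is simple if and only if the reduced twisted group
\(\Cst\)-algebra of the subgroup that acts by inner automorphisms has no
non-trivial invariant ideals (Corollary~\ref{cor:simple}). Every reduced
twisted group \(\Cst\)-algebra occurs as an inner part, and we do not
decide in general when these are simple.

Secondly, we make the criterion explicit for many groups. The condition
found in~\cite{KKS} for FC-hypercentral groups also characterises
detection of ideals for all countable groups whose amenable subgroups are
finitely generated and virtually nilpotent, even if this only holds
modulo the FC-hypercentre (Theorem~\ref{the:tame}). This covers all Fell
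bundles over hyperbolic groups, CAT(0) groups and mapping class groups.

Thirdly, we ask for which groups the theorem of Kwa\'sniewski and Meyer
holds as it stands. Detection of ideals is equivalent to aperiodicity for
all finite groups of square-free order, for~\(\Z\), and for the infinite
dihedral group (Theorem~\ref{the:good}). This much could also be deduced
from~\cite{KKS}. We prove that the list is complete, with one proviso:
any further group must contain an amenable group that is not virtually
cyclic and in which every non-trivial cyclic subgroup has finite index in
its centraliser (Theorem~\ref{the:classification}). Such a group is
neither elementary amenable nor linear. We know no example, but we cannot
rule one out.

Finally, the assumption on~\(A\) is needed for the statement about
topological freeness. There is an aperiodic action of~\(\Z\) on a unital,
nuclear \(\Cst\)-algebra that fixes every point of the spectrum
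(Theorem~\ref{the:nonseparable}). This settles a question left open in
\cite[Section~6]{KM2}. No extra axioms of set theory are used.

Theorem~\ref{the:main} has an algebraic forerunner in the work of
Montgomery and Passman~\cite{MP} on crossed products of prime rings. For
finite groups, related reductions are due to Rieffel~\cite{Rieffel} and
Hamana~\cite{Hamana85}. Partial cocycles coming from the inner parts of
automorphisms of injective \(\Cst\)-algebras are the obstruction studied
in~\cite{KS}. The inner part plays a role similar to that of the interior
of the isotropy in the uniqueness theorems for groupoid
\(\Cst\)-algebras \cite{BNRSW,Armstrong}.

Section~\ref{sec:prelim} recalls the known results that reduce our
problems to actions on injective \(\Cst\)-algebras.
Section~\ref{sec:inner} introduces the inner part and proves the general
criterion, and Section~\ref{sec:tame} proves the explicit one.
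Section~\ref{sec:examples} builds two families of counterexamples. In
Section~\ref{sec:groups}, we classify the groups for which detection of
ideals forces aperiodicity.

\section{Fell bundles and injective envelopes}
\label{sec:prelim}

Throughout, \(G\) is a discrete group with unit~\(e\), and
\(\Cent_G(g)\) is the centraliser of \(g\in G\). Let
\(\B=(B_g)_{g\in G}\) be a Fell bundle with \(A\defeq B_e\neq0\). Ideals
are closed and two-sided unless we say otherwise.

\begin{definition}[see \cite{KM}]
  A Hilbert \(A\)-bimodule satisfies \emph{Kishimoto's condition} if, for
  each of its elements~\(b\), each non-zero hereditary subalgebra
  \(A_0\subseteq A\) and each \(\varepsilon>0\), there is \(y\in A_0^+\)
  with \(\norm{y}=1\) and \(\norm{yby}<\varepsilon\). For
  \(\theta\in\Aut(A)\), the condition reads
  \(\norm{yb\theta(y)}<\varepsilon\) with \(b\in A\). The Fell
  bundle~\(\B\) is \emph{aperiodic} if~\(B_g\) satisfies Kishimoto's
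  condition for all \(g\neq e\). It is \emph{topologically free} if any
  finite union of fixed-point sets of elements \(g\neq e\) for the dual
  partial action on~\(\widehat A\) has empty interior. We say that~\(A\)
  \emph{supports} \(\Cred(\B)\) if each non-zero positive element of
  \(\Cred(\B)\) dominates a non-zero positive element of~\(A\) in the
  Cuntz preorder.
\end{definition}

By \cite[Lemma~4.9 and Proposition~4.10]{KM},
\begin{equation}
  \label{eq:known}
  \B\text{ is aperiodic}\ \Longrightarrow\
  A\text{ supports }\Cred(\B)\ \Longrightarrow\
  A\text{ detects ideals.}
\end{equation}

Let \(\gamma\colon G\to\Aut(C)\) be the Morita globalisation of~\(\B\)
from \cite[Proposition~7.1]{KM}. It is aperiodic if and only if~\(\B\)
is, and~\(C\) detects ideals in \(C\rtimes_\red G\) if and only if~\(A\)
detects ideals in \(\Cred(\B)\), see
\cite[Corollary~3.14 and Propositions 6.8 and~7.1]{KM}. We use nothing
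else about it. So if~\(\B\) comes from an action~\(\alpha\) on~\(A\), we
take \((C,\gamma)\defeq(A,\alpha)\) instead.

Let~\(\tilde C\) be the minimal unitisation of~\(C\), and let~\(M\) be
the injective envelope of~\(\tilde C\). The action extends uniquely to an
action on~\(M\), which we still denote by~\(\gamma\). The
\(\Cst\)-algebra~\(M\) is monotone complete. So its self-adjoint elements
have spectral projections, each projection~\(q\) has a central
support~\(c(q)\), and the annihilator of an ideal is generated by a
central projection. The centre of~\(M\) is \(\Cont(X)\) for an extremally
disconnected compact \(G\)-space~\(X\). Every bounded Borel function on
such a space agrees with a unique continuous function outside a meagre
set. See \cite{SW} and \cite[Section~2]{GU} for this background.

\begin{theorem}[Hamana, Kishimoto, Bryder]
  \label{the:envelope}\leavevmode
  \begin{enumerate}[wide,label=\textup{(\ref*{the:envelope}.\arabic*)}]
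  \item \label{en:largest}%
    For each \(\theta\in\Aut(M)\), there is a largest
    \(\theta\)-invariant central projection~\(p\) such that
    \(\theta|_{pM}\) is inner.
  \item \label{en:Kish}%
    An automorphism of a \(\Cst\)-algebra satisfies Kishimoto's condition
    if and only if its extension to the injective envelope is not inner
    on any non-zero invariant central summand.
  \item \label{en:Bryder}%
    \(C\) detects ideals in \(C\rtimes_\red G\) if and only if~\(M\)
    detects ideals in \(M\rtimes_\red G\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Statement~\ref{en:largest} is \cite[Proposition~5.1]{Hamana82}.
  Statement~\ref{en:Kish} combines \cite[Theorem~7.4]{Hamana85} and
  \cite[Theorem~2.1]{Kishimoto}, see also \cite[Theorem~2.25]{GU}.
  Adjoining a unit does not affect Kishimoto's condition by
  \cite[Corollary~6.9]{KM}. Statement~\ref{en:Bryder} for~\(\tilde C\) is
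  \cite[Theorem~3.2]{Bryder}. Since the canonical conditional expectation
  is faithful, \(C\rtimes_\red G\) is an essential ideal in
  \(\tilde C\rtimes_\red G\). It meets~\(\tilde C\) in~\(C\). So~\(C\)
  detects ideals if and only if~\(\tilde C\) does.
\end{proof}

\section{The inner part of a Fell bundle}
\label{sec:inner}

Let \(\lambda_g\in M\rtimes_\red G\) be the canonical unitaries, let
\(\beta_g\defeq\Ad\lambda_g\), and let \(E\colon M\rtimes_\red G\to M\)
be the canonical faithful conditional expectation. Let
\(p_g\in\Cont(X)\) be the projection in~\ref{en:largest}
for~\(\gamma_g\). Choose a unitary \(u_g\in p_gM\) with
\(\gamma_g|_{p_gM}=\Ad u_g\), where \(u_e=1\). Put
\[
  w_g\defeq u_g^*\lambda_g,\qquad
  D_g\defeq\{d\in M\lambda_g\mid dy=yd\text{ for all }y\in M\}.
\]

\begin{lemma}
  \label{lem:Dg}
  We have \(D_g=\Cont(X)w_g\) and \(w_g^*w_g=w_gw_g^*=p_g\).
\end{lemma}

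\begin{proof}
  Direct computations give the second claim and \(w_g\in D_g\). Let
  \(a\lambda_g\in D_g\), that is, \(a\gamma_g(y)=ya\) for all \(y\in M\).
  Then \(au_g\) is central, so that \(ap_g\lambda_g\in\Cont(X)w_g\). Let
  \(b\defeq a(1-p_g)\). Then~\(bb^*\) is central. If \(b\neq0\), there
  are \(\delta>0\) and a non-zero central projection \(q\le1-p_g\) with
  \(bb^*\ge\delta^2q\). Then
  \(\norm{yb\gamma_g(y)}=\norm{y^2b}\ge\delta\) for all \(y\in(qM)^+\) of
  norm~\(1\). But \((1-p_g)M\) is its own injective envelope, and
  so~\(\gamma_g\) satisfies Kishimoto's condition on it by~\ref{en:Kish}.
  Hence \(b=0\).
\end{proof}

The definition of~\(D_g\) implies \(D_gD_h\subseteq D_{gh}\),
\(D_g^*=D_{g^{-1}}\) and \(\beta_h(D_g)=D_{hgh^{-1}}\). By
Lemma~\ref{lem:Dg}, therefore,
\begin{equation}
  \label{eq:relations}
  p_gp_h\le p_{gh},\qquad p_{g^{-1}}=p_g,\qquad
  \beta_h(w_g)=\kappa(h,g)\,w_{hgh^{-1}}
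\end{equation}
with unitaries \(\kappa(h,g)\in\Cont(X)\). In particular,
\[
  N_x\defeq\{g\in G\mid p_g(x)=1\}
\]
is a subgroup of~\(G\) for each \(x\in X\), and \(N_{hx}=hN_xh^{-1}\).

\begin{definition}
  The \emph{inner part} of~\(\B\) is the \(\Cst\)-algebra
  \(D\defeq\overline{\sum_{g\in G}D_g}\) with the \(G\)-action~\(\beta\).
\end{definition}

The algebra~\(D\) commutes with~\(M\), it contains \(\Cont(X)\) in its
centre, and \(E(D)=\Cont(X)\). Since~\(E\) is faithful, \(D\) is the
reduced section \(\Cst\)-algebra of \((D_g)_{g\in G}\). Thus
\((D,\beta)\) is determined by commutative data: the \(G\)-space~\(X\),
the groups~\(N_x\), the functions~\(\kappa\), and the functions
\(\sigma(g,h)\in p_gp_h\Cont(X)\) with \(w_gw_h=\sigma(g,h)w_{gh}\).
Since~\(u_g\) commutes with~\(D\),
\begin{equation}
  \label{eq:implement}
  w_gdw_g^*=p_g\beta_g(d)\qquad\text{for all }d\in D,\ g\in G.
\end{equation}

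The next lemma extends the usual compression argument for aperiodic
actions to all actions.

\begin{lemma}
  \label{lem:compress}
  Let \(b\in M\rtimes_\red G\). For each non-zero projection \(q_0\in M\)
  and each \(\varepsilon>0\), there are a non-zero projection
  \(q\le q_0\) in~\(M\) and \(d\in D\) with
  \(\norm{qbq-qd}<\varepsilon\).
\end{lemma}

\begin{proof}
  The set of~\(b\) with this property is closed. The inequality persists
  when~\(q\) is replaced by a subprojection because~\(d\) commutes
  with~\(M\). So we may treat the terms of a sum one after the other, and
  our set is a linear subspace. Since \(Mp_g\lambda_g=Mw_g\), two cases
  suffice.

  First let \(b=aw_g\) with \(a=a^*\in M\). A suitable non-zero spectral
  projection~\(q\) of \(q_0aq_0\) in \(q_0Mq_0\) satisfies
  \(\norm{qaq-tq}<\varepsilon\) for some \(t\in\mathbb R\). Since
  \(qbq=qaq\,w_g\), we may take \(d\defeq tw_g\).

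  Now let \(b=a\lambda_g\) with \(a\in(1-p_g)M\). We take \(d\defeq0\).
  If \(q_0p_g\neq0\), then \(q\defeq q_0p_g\) works. Otherwise
  \(q_0\le1-p_g\). Kishimoto's condition on \((1-p_g)M\) gives
  \(y\in(q_0Mq_0)^+\) with \(\norm{y}=1\) and
  \(\norm{yby}=\norm{ya\gamma_g(y)}<\varepsilon/2\). For any
  \(\delta>0\), there is a non-zero spectral projection \(q\le q_0\)
  of~\(y\) with \(\norm{qy-q}\le\delta\). Then
  \(\norm{qbq}\le\norm{yby}+2\delta\norm{b}<\varepsilon\) if~\(\delta\)
  is small.
\end{proof}

The following is an analogue of Kirchberg's Slice Lemma.

\begin{proposition}
  \label{pro:slice}
  Each non-zero ideal~\(J\) in \(M\rtimes_\red G\) contains an element
  \(qd\neq0\) with a projection \(q\in M\) and \(d\in D\).
\end{proposition}

\begin{proof}
  Choose \(b\in J^+\) with \(\norm{E(b)}=1\) and a non-zero projection
  \(q_0\in M\) with \(q_0E(b)q_0\ge\frac34q_0\).
  Lemma~\ref{lem:compress} gives \(0\neq q\le q_0\) and \(d\in D\) with
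  \(\norm{qbq-qd}<\frac14\). We may assume \(d=d^*\). Since
  \(\norm{qbq}\ge\norm{qE(b)q}\ge\frac34\), we get \(\norm{qd}>\frac12\).
  The image of~\(qd\) in the quotient by~\(J\) has norm less
  than~\(\frac14\). Let \(f(t)\defeq\max\{\abs{t}-\frac14,0\}\). Then
  \(qf(d)=f(qd)\) is non-zero and belongs to~\(J\).
\end{proof}

\begin{theorem}
  \label{the:main}
  Let~\(\B\) be a Fell bundle over a discrete group~\(G\), with unit
  fibre~\(A\) and inner part \(D\supseteq\Cont(X)\). The following are
  equivalent:
  \begin{enumerate}[wide,label=\textup{(\ref*{the:main}.\arabic*)}]
  \item \label{en:main_A}%
    \(A\) detects ideals in \(\Cred(\B)\);
  \item \label{en:main_D}%
    \(L\cap\Cont(X)\neq0\) for each non-zero \(G\)-invariant ideal~\(L\)
    in~\(D\).
  \end{enumerate}
  Moreover, \(\B\) is aperiodic if and only if \(D=\Cont(X)\), that is,
  \(p_g=0\) for all \(g\neq e\).
\end{theorem}

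\begin{proof}
  The last claim follows from~\ref{en:Kish}. By~\ref{en:Bryder},
  condition~\ref{en:main_A} holds if and only if~\(M\) detects ideals in
  \(M\rtimes_\red G\).

  Assume this and let~\(L\) be a non-zero invariant ideal in~\(D\).
  Since~\(L\) commutes with~\(M\) and \(\lambda_gL=L\lambda_g\), the
  closed linear span~\(J\) of \(L\cdot(M\rtimes_\red G)\) is an ideal. It
  meets~\(M\), and so it contains a non-zero projection \(q\in M\). The
  map \(d\mapsto qd\) is a \(^*\)-homomorphism on \(c(q)D\). If
  \(d\in c(q)D\) and \(qd=0\), then \(qE(d^*d)=0\). Since
  \(E(d^*d)\in c(q)\Cont(X)\) is central in~\(M\), this forces
  \(E(d^*d)=0\) and \(d=0\). So the map is isometric. An approximate
  unit~\((e_i)\) for~\(L\) satisfies \(e_iq\to q\) because \(q\in J\).
  Hence
  \[
    \norm{c(q)-c(q)e_i}=\norm{q-qe_i}\to0.
  \]
  Thus \(0\neq c(q)\in L\cap\Cont(X)\).

  Conversely, assume~\ref{en:main_D} and let~\(J\) be a non-zero ideal in
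  \(M\rtimes_\red G\). For \(d\in D\), the set
  \(I_d\defeq\{a\in M\mid ad\in J\}\) is an ideal in~\(M\). We have
  \[
    I_d\cap I_{d'}\subseteq I_{d+d'},\qquad
    I_d\subseteq I_{dd'}\cap I_{d'd},\qquad
    I_{\beta_g(d)}=\gamma_g(I_d).
  \]
  Hence \(L_0\defeq\{d\in D\mid I_d\text{ is essential in }M\}\) is an
  invariant ideal in~\(D\), possibly not closed. Let \(0\neq qd\in J\) be
  as in Proposition~\ref{pro:slice}. The ideal \(I_{c(q)d}\) contains
  \(q\) and \(1-c(q)\). So no non-zero central projection annihilates it,
  and it is essential. Thus \(0\neq c(q)d\in L_0\). By~\ref{en:main_D},
  the closure of~\(L_0\) contains a non-zero projection
  \(z\in\Cont(X)\). Choose \(d'\in L_0\) with \(\norm{z-d'}<1\).
  Then~\(zd'\) is invertible in~\(zD\), and so \(z\in L_0\).
  Since~\(I_z\) is essential, \(0\neq I_zz\subseteq J\cap M\).
\end{proof}

\begin{corollary}
  \label{cor:simple}
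  Let~\(\alpha\) be an action of a discrete group~\(G\) on a simple
  \(\Cst\)-algebra~\(A\). Let~\(N\) be the normal subgroup of all
  \(n\in G\) with \(\alpha_n=\Ad u_n\) for a unitary multiplier~\(u_n\)
  of~\(A\). Define the scalars
  \[
    \sigma(m,n)\defeq u_n^*u_m^*u_{mn},\qquad
    \kappa(g,n)\defeq\alpha_g(u_n)^*u_{gng^{-1}}.
  \]
  Let~\(G\) act on \(\Cred(N,\sigma)\) by
  \(\beta_g(w_n)=\kappa(g,n)w_{gng^{-1}}\). Then \(A\rtimes_\red G\) is
  simple if and only if \(\Cred(N,\sigma)\) has no non-trivial
  \(G\)-invariant ideals.
\end{corollary}

\begin{proof}
  The injective envelope of~\(A\) has trivial centre and contains the
  multiplier algebra of~\(A\). An automorphism of a simple
  \(\Cst\)-algebra satisfies Kishimoto's condition if and only if it is
  outer \cite[Theorem~2.13]{KM}. So \(p_g=1\) for \(g\in N\) and
  \(p_g=0\) otherwise. Hence \(D=\Cred(N,\sigma)\), and
  Theorem~\ref{the:main} applies. Since~\(A\) is simple, it detects
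  ideals if and only if \(A\rtimes_\red G\) is simple.
\end{proof}

\section{Invariant elements in the inner part}
\label{sec:tame}

We now look for concrete elements of~\(D\) that account for the failure
of~\ref{en:main_D}. The \emph{FC-hypercentre} \(\FCH(G)\) is the union of
the transfinite series of normal subgroups with \(F_0=\{e\}\), where
\(F_{i+1}/F_i\) consists of the elements of \(G/F_i\) with finite
conjugacy class, and where we take unions at limit ordinals. It is
amenable. The group~\(G\) is \emph{FC-hypercentral} if \(G=\FCH(G)\).

\begin{definition}
  We call~\(G\) \emph{tame} if it is FC-hypercentral, or if it is
  countable and each amenable subgroup of \(G/\FCH(G)\) is finitely
  generated and virtually nilpotent.
\end{definition}

A countable group is tame if its own amenable subgroups are finitely
generated and virtually nilpotent. This applies to hyperbolic groups, to
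groups acting properly and cocompactly on proper CAT(0)
spaces~\cite{AB}, to mapping class groups of compact orientable surfaces
\cite{BLM,McCarthy}, and to all their subgroups.

\begin{theorem}
  \label{the:tame}
  Let~\(\B\) be a Fell bundle over a discrete group~\(G\). Consider the
  following conditions:
  \begin{enumerate}[wide,label=\textup{(\ref*{the:tame}.\arabic*)}]
  \item \label{en:tame_v}%
    there are \(g\in G\setminus\{e\}\) and a non-zero \(v\in D_g\) that
    is fixed by \(\Cent_G(g)\), such that the finite partial sums of
    \(\sum_{t\in G/\Cent_G(g)}\beta_t(v^*v)\) are uniformly bounded;
  \item \label{en:tame_u}%
    there are a subgroup \(H\subseteq G\), a non-zero \(H\)-invariant
    central projection \(p\in M\) with \(p\gamma_t(p)=0\) for all
    \(t\notin H\), an element \(g\in H\setminus\{e\}\) with finite
    conjugacy class in~\(H\), and a unitary \(u\in pM\) that is fixed by
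    \(\Cent_H(g)\) and satisfies \(\gamma_g|_{pM}=\Ad u\);
  \item \label{en:tame_not}%
    \(A\) does not detect ideals in \(\Cred(\B)\).
  \end{enumerate}
  Then \ref{en:tame_v}\(\Rightarrow\)\ref{en:tame_u}%
  \(\Rightarrow\)\ref{en:tame_not}. If~\(G\) is tame, then all three
  conditions are equivalent.
\end{theorem}

Condition~\ref{en:tame_u} is the one used in~\cite{KKS}, where it is
also translated into conditions on derivations of hereditary subalgebras.
The two general implications are variants of arguments in
\cite{GU,KKS}. The new assertion is the converse for groups that are not
FC-hypercentral. We prepare it with three lemmas. The first adapts
arguments from \cite{BKKO,BryderK}. Let \(\Rad(N)\) denote the largest
amenable normal subgroup of a group~\(N\).

\begin{lemma}
  \label{lem:boundary}
  Let~\(N\) be a group with an amenable normal subgroup~\(F\) such that
  \(N/F\) has only countably many amenable subgroups. Let~\(\sigma\) be a
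  \(\T\)-valued \(2\)-cocycle on~\(N\) and~\(L\) a proper ideal in
  \(\Cred(N,\sigma)\). Then some state vanishes on~\(L\) and on the
  canonical unitaries~\(w_g\) for all \(g\notin\Rad(N)\).
\end{lemma}

\begin{proof}
  The action of~\(N\) on its Furstenberg boundary~\(\partial\) is minimal
  and strongly proximal, its stabilisers are amenable, its kernel is
  \(\Rad(N)\), and the fixed-point set of each element is clopen, see
  \cite[Sections 2 and~3]{BKKO}. So the stabiliser map
  \(\partial\to\{0,1\}^N\) is continuous and equivariant and has
  countable image. A countable, compact, minimal \(N\)-space is finite,
  and a finite proximal one is a point. Hence all stabilisers are equal
  to \(\Rad(N)\).

  Take a state that vanishes on~\(L\) and extend it to the reduced
  twisted crossed product \(\Cont(\partial)\rtimes_{\sigma,\red}N\). By
  strong proximality, some weak\(^*\) limit~\(\psi\) of its conjugates by
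  the unitaries~\(w_h\) restricts to the evaluation at a point
  \(z\in\partial\). This state vanishes on~\(L\), and \(\Cont(\partial)\)
  lies in its multiplicative domain. So
  \(f(z)\psi(w_g)=\psi(fw_g)=f(gz)\psi(w_g)\) for all
  \(f\in\Cont(\partial)\). Thus \(\psi(w_g)=0\) if \(gz\neq z\).
\end{proof}

For \(x\in X\), let \(D(x)\) be the quotient of~\(D\) by the ideal
generated by \(\Cont_0(X\setminus\{x\})\). The image of~\(w_g\) in
\(D(x)\) is unitary for \(g\in N_x\) and zero otherwise. These unitaries
span a dense subspace, and they multiply according to the cocycle
\(\sigma_x(g,h)\defeq\sigma(g,h)(x)\). The state
\(\tau_x(d)\defeq E(d)(x)\) factors through \(D(x)\). Its GNS
representation~\(\pi_x\) maps \(D(x)\) onto \(\Cred(N_x,\sigma_x)\).

\begin{lemma}
  \label{lem:generic}
  If~\(G\) is countable, then~\(\pi_x\) identifies \(D(x)\) with
  \(\Cred(N_x,\sigma_x)\) for all~\(x\) in a comeagre subset
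  \(X_0\subseteq X\).
\end{lemma}

\begin{proof}
  Let \(d\in D\) and \(r\ge0\). We have \(\norm{\pi_x(d)}>r\) if and only
  if \(\tau_x(a^*d^*da)>r^2\tau_x(a^*a)\) for some \(a\in D\). So
  \(x\mapsto\norm{\pi_x(d)}\) is lower semicontinuous, and its points of
  continuity form a comeagre set. Since~\(E\) is faithful,
  \(\norm{1_Wd}=\sup_{y\in W}\norm{\pi_y(d)}\) for clopen
  \(W\subseteq X\). The norm of~\(d\) in \(D(x)\) is the infimum of these
  numbers over \(W\ni x\). So it is \(\norm{\pi_x(d)}\) at each point of
  continuity. Apply this to the countably many linear combinations of
  the~\(w_g\) with coefficients in \(\mathbb Q+\mathrm i\mathbb Q\).
  Their images are dense in each \(D(x)\).
\end{proof}

\begin{lemma}
  \label{lem:FC}
  Let~\(G\) be tame and \(\FCH(G)\subseteq Q\subseteq H\subseteq G\),
  where~\(Q\) is amenable and normal in the subgroup~\(H\). Let
  \(K\subsetneq Q\) be a normal subgroup of~\(H\). Then some non-trivial
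  element of \(Q/K\) has a finite conjugacy class in \(H/K\).
\end{lemma}

\begin{proof}
  If \(\FCH(G)\not\subseteq K\), there is an ordinal~\(i\) with
  \(F_i\subseteq K\) and \(F_{i+1}\not\subseteq K\). Any element of
  \(F_{i+1}\setminus K\) will do. Otherwise, all amenable subgroups of
  \(H/K\) are finitely generated and virtually nilpotent. The claim is
  clear if \(Q/K\) is finite. If not, \(Q/K\) has a characteristic
  subgroup \(\Lambda\cong\Z^n\) with \(n\ge1\), namely, the centre of a
  characteristic, torsion-free, nilpotent subgroup of finite index.

  For \(h\in H/K\), the group generated by \(\Lambda\) and~\(h\) is
  solvable, hence virtually nilpotent. So the eigenvalues of~\(h\)
  on~\(\Lambda\) are roots of unity. Let \(H_0\subseteq H/K\) be the
  finite-index subgroup that acts trivially on \(\Lambda/(2n+1)\Lambda\).
  The trace of \(h\in H_0\) is congruent to~\(n\) modulo \(2n+1\) and has
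  absolute value at most~\(n\). So it equals~\(n\), and~\(h\) is
  unipotent. By Kolchin's Theorem, \(H_0\) fixes a non-zero vector in
  \(\Lambda\otimes\mathbb Q\), hence in~\(\Lambda\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:tame}}]
  Assume~\ref{en:tame_v}. Let \(r\in\Cont(X)\) be the indicator function
  of the closure of \(\{x\mid v^*v(x)>\norm{v}^2/2\}\). Replacing~\(v\)
  by \(vr(v^*v)^{-1/2}\) preserves~\ref{en:tame_v} and achieves
  \(v^*v=r\). For \(k=tgt^{-1}\), let \(r_k\defeq\beta_t(r)\). Since the
  sums of these projections are bounded, there is a finite set~\(P\) of
  conjugates of~\(g\) of largest cardinality with
  \(p\defeq\prod_{k\in P}r_k\neq0\). After conjugating~\(P\), we may
  assume \(g\in P\). Let \(H\defeq\{h\in G\mid hPh^{-1}=P\}\).
  Then~\(p\) is \(H\)-invariant, and \(p\gamma_t(p)=0\) for \(t\notin H\)
  by maximality. Since \(p\le p_g\), we have \(\gamma_g(p)=p\) and hence
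  \(g\in H\). Its conjugacy class in~\(H\) lies in~\(P\). By
  Lemma~\ref{lem:Dg}, \(pv=u^*\lambda_g\) for a unitary \(u\in pM\) that
  implements~\(\gamma_g\) on~\(pM\). It is fixed by \(\Cent_H(g)\)
  because~\(pv\) is. This proves~\ref{en:tame_u}.

  Assume~\ref{en:tame_u}. Then \(u^*\lambda_g\in D_g\), and
  \[
    b\defeq\sum_{h\in H/\Cent_H(g)}\beta_h(u^*\lambda_g)\in pD
  \]
  is non-zero and \(H\)-invariant with \(E(b)=0\). It commutes
  with~\(w_k\) for \(k\in H\) by~\eqref{eq:implement}. The same equation
  gives \(p_kp=p_k\gamma_k(p)\), so that
  \begin{equation}
    \label{eq:outside_H}
    p_kp=0\qquad\text{for all }k\notin H.
  \end{equation}
  Hence~\(b\) is central in~\(D\). Let~\(s\) be its real or imaginary
  part, chosen to be non-zero. The positive and negative parts
  \(s_\pm\in pD\) are central and \(H\)-invariant, and
  \(E(s_+)=E(s_-)\neq0\). The elements \(\beta_t(s_+)\) for \(t\in G\)
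  generate a non-zero invariant ideal~\(L\), which annihilates all
  \(\beta_t(s_-)\). If \(z\in L\cap\Cont(X)\) is positive, then
  \(E(z\beta_t(s_+))=E(z\beta_t(s_-))=0\). So \(z\beta_t(s_+)=0\) for
  all~\(t\). Then \(zL=0\) and \(z=0\). Now Theorem~\ref{the:main}
  gives~\ref{en:tame_not}.

  Finally, let~\(G\) be tame and assume~\ref{en:tame_not}.
  Theorem~\ref{the:main} gives a non-zero invariant ideal~\(L\) in~\(D\)
  with \(L\cap\Cont(X)=0\). The set
  \(O\defeq\{x\in X\mid\tau_x(L)\neq0\}\) is non-empty, open and
  \(G\)-invariant. For \(x\in X\) and \(\Omega\subseteq G\), let
  \(\Sigma_x(\Omega)\) be the set of states~\(\varphi\) on~\(D\) with
  \[
    \varphi|_L=0,\qquad
    \varphi(f)=f(x)\ \text{ for }f\in\Cont(X),\qquad
    \varphi(w_k)=0\ \text{ for }k\in\Omega.
  \]
  These states factor through \(D(x)\). The set \(\Sigma_x(\Omega)\) is
  compact and convex, and \(\Sigma_x(\emptyset)\neq\emptyset\) because
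  \(\Cont(X)\) embeds into \(D/L\). The union
  \(\bigcup_x\Sigma_x(\Omega)\) is compact as well, and it maps
  continuously to~\(X\). Hence
  \begin{equation}
    \label{eq:closed}
    \{x\in X\mid\Sigma_x(\Omega)\neq\emptyset\}\quad\text{is closed.}
  \end{equation}
  The map \(\varphi\mapsto\varphi\circ\beta_t^{-1}\) is a bijection from
  \(\Sigma_x(\Omega)\) onto \(\Sigma_{tx}(t\Omega t^{-1})\). We
  construct~\(v\) in three steps.

  \smallskip
  \emph{Step 1. There are an amenable subgroup \(Q\supseteq\FCH(G)\) with
  normaliser~\(H\) and a non-empty open set \(V\subseteq O\), such that
  \(tV=V\) for \(t\in H\), \(tV\cap V=\emptyset\) for \(t\notin H\), and
  \(\Sigma_x(G\setminus Q)\neq\emptyset\) for all \(x\in V\).}

  If~\(G\) is FC-hypercentral, take \(Q\defeq G\) and \(V\defeq O\).
  Otherwise, \(G\) is countable and \(G/\FCH(G)\) has countably many
  amenable subgroups. Let \(Q_x\defeq\Rad(N_x)\FCH(G)\). These groups are
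  amenable, only countably many of them are distinct, and
  \(Q_{tx}=tQ_xt^{-1}\). We have \(g\notin\Rad(N_x)\) if and only if
  \(g\notin N_x\) or finitely many \(N_x\)-conjugates of~\(g\) generate a
  non-amenable group. This is an open condition on~\(x\). So the sets
  \(Y_Q\defeq\{x\mid Q_x=Q\}\) are Borel. Choose~\(Q\) so that
  \(Y_Q\cap O\) is not meagre. Let~\(V\) be the union of all open
  \(W\subseteq O\) for which \(W\setminus Y_Q\) is meagre. It is
  non-empty because Borel sets have the Baire property. The same
  construction for \(tQt^{-1}\) gives~\(tV\). Since the sets~\(Y_Q\) for
  different~\(Q\) are disjoint, the claims about~\(tV\) follow from the
  Baire Category Theorem.

  Let \(x\in Y_Q\cap X_0\) with~\(X_0\) as in Lemma~\ref{lem:generic}.
  The image of~\(L\) in \(D(x)=\Cred(N_x,\sigma_x)\) is proper because
  \(\Sigma_x(\emptyset)\neq\emptyset\). Lemma~\ref{lem:boundary} for
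  \(N_x\cap\FCH(G)\subseteq N_x\) shows that
  \(\Sigma_x(G\setminus Q)\neq\emptyset\). Such points~\(x\) are dense
  in~\(V\). So~\eqref{eq:closed} finishes Step~1.

  \smallskip
  \emph{Step 2. A conjugacy class on which the states are
  square-summable.}

  Consider the sets~\(\Omega\) with
  \(G\setminus Q\subseteq\Omega\subseteq G\setminus\{e\}\) that are
  invariant under conjugation by~\(H\) and satisfy
  \(\Sigma_x(\Omega)\neq\emptyset\) for all \(x\in V\). By Step~1,
  compactness and Zorn's Lemma, there is a maximal one, which we fix.
  Let~\(K\) be maximal among the normal subgroups of~\(H\) contained in
  \(Q\cap(\Omega\cup\{e\})\). If \(K=Q\), then
  \(\Omega=G\setminus\{e\}\) and \(\Sigma_x(\Omega)=\{\tau_x\}\) for
  \(x\in V\), contradicting \(V\subseteq O\). So \(K\neq Q\). The
  elements of~\(Q\) whose image in \(H/K\) has a finite conjugacy class
  form a normal subgroup of~\(H\). It is strictly larger than~\(K\) by
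  Lemma~\ref{lem:FC}. Hence it contains an element outside
  \(\Omega\cup\{e\}\). Let~\(\Delta\) be the \(H\)-conjugacy class of
  this element. It is disjoint from \(\Omega\cup\{e\}\) and covered by
  finitely many cosets of~\(K\), say, \(m\) of them.

  Let \(\varphi\in\Sigma_x(\Omega)\). If \(k\neq l\) lie in the same
  coset of~\(K\), then \(l^{-1}k\in\Omega\) and so
  \(\varphi(w_l^*w_k)=0\). Bessel's inequality in the GNS Hilbert space
  of~\(\varphi\), applied to each coset, gives
  \begin{equation}
    \label{eq:Bessel}
    \sum_{k\in\Delta}\abs{\varphi(w_k)}^2\le m.
  \end{equation}

  \emph{Step 3. The vectors of least norm.}

  Let \(\xi(\varphi)\in\ell^2(G)\) have the entry \(\varphi(w_k)\) at
  \(k\in\Delta\) and~\(0\) elsewhere. For \(x\in V\), the set
  \(\xi(\Sigma_x(\Omega))\) is non-empty and convex, and it is weakly
  compact by~\eqref{eq:Bessel}. Let~\(\xi_x\) be its unique element of
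  least norm. For \(k\in\Delta\) and a closed set \(R\subseteq\CC\), let
  \[
    \nu_R(x)\defeq\inf\{\norm{\xi(\varphi)}\mid
    \varphi\in\Sigma_x(\Omega),\ \varphi(w_k)\in R\}\in[0,\infty].
  \]
  Since \(\varphi\mapsto\norm{\xi(\varphi)}\) is lower semicontinuous,
  finite infima are attained, and the sublevel sets of~\(\nu_R\) are
  images of compact sets of states. So~\(\nu_R\) is Borel. Now
  \(\xi_x(k)\in R\) if and only if \(\nu_R(x)=\nu_\CC(x)\). Hence
  \(x\mapsto\xi_x(k)\) is Borel on~\(V\).

  For \(x\in tV\), define~\(\xi_x\) in the same way with
  \(t\Omega t^{-1}\) and \(t\Delta t^{-1}\). This is well defined by
  Step~1. Put \(\xi_x\defeq0\) outside \(G\cdot V\). Since \(G/H\) is
  countable, the functions \(f_k(x)\defeq\overline{\xi_x(k)}\) are Borel.
  They satisfy \(f_k=f_kp_k\) and \(\sum_k\abs{f_k}^2\le m\). Let
  \(t,k\in G\) and \(k'\defeq tkt^{-1}\). If
  \(\varphi\in\Sigma_x(\emptyset)\), then~\eqref{eq:relations} gives
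  \[
    \varphi(w_k)=\kappa(t,k)(tx)\cdot(\varphi\circ\beta_t^{-1})(w_{k'}).
  \]
  So a unitary operator on \(\ell^2(G)\), which permutes the coordinates
  and multiplies them by scalars, maps the convex set at~\(x\) onto the
  one at~\(tx\). It maps \(\xi_x\) to~\(\xi_{tx}\). This means that
  \begin{equation}
    \label{eq:equivariant}
    f_{k'}(tx)=\kappa(t,k)(tx)\cdot f_k(x)\qquad\text{for all }x\in X.
  \end{equation}
  Let \(\tilde f_k\in\Cont(X)\) agree with~\(f_k\) outside a meagre set,
  and let \(v_k\defeq\tilde f_kw_k\in D_k\).
  Then~\eqref{eq:equivariant} implies \(\beta_t(v_k)=v_{tkt^{-1}}\). All
  finite sums of the elements \(v_k^*v_k=\abs{\tilde f_k}^2\) are bounded
  by~\(m\).

  It remains to find \(k\in\Delta\) with \(v_k\neq0\). Since~\(\Omega\)
  is maximal, \(\Sigma_x(\Omega\cup\Delta)=\emptyset\) for some
  \(x\in V\). By compactness, \(\Sigma_x(\Omega\cup\Delta_0)=\emptyset\)
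  for a finite set \(\Delta_0\subseteq\Delta\). By~\eqref{eq:closed},
  this remains true on an open neighbourhood of~\(x\) in~\(V\). There
  \(\sum_{k\in\Delta_0}\abs{f_k}\) has no zeros. So some~\(f_k\) is
  non-zero on a non-meagre set. Then \(g\defeq k\) and \(v\defeq v_k\)
  satisfy~\ref{en:tame_v}.
\end{proof}

\begin{remark}
  One cannot replace ``nilpotent'' by ``polycyclic'' in the definition of
  tameness. The group \(\Z^2\rtimes\Z\) for a hyperbolic matrix is
  amenable, and its non-trivial conjugacy classes are infinite. So its
  action on~\(\CC\) satisfies~\ref{en:tame_not}, but not~\ref{en:tame_u}.
\end{remark}

The next lemma provides invariant elements. It uses the product trick
from the proof of \cite[Theorem~4.6]{OP2}.

\begin{lemma}
  \label{lem:product}
  If~\(\gen{g}\) has finite index~\(m\) in \(\Cent_G(g)\), then there is
  \(v\in D_{g^m}\) with \(v^*v=p_g\) that is fixed by \(\Cent_G(g)\).
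\end{lemma}

\begin{proof}
  For \(h\in\Cent_G(g)\), the elements \(\beta_h(w_g)=\kappa(h,g)w_g\)
  commute with each other. Equation~\eqref{eq:implement} gives
  \(\beta_g(w_g)=w_g\). So \(\beta_h(w_g)\) depends only on the coset
  \(h\gen{g}\). Let~\(v\) be the product over all cosets.
\end{proof}

\begin{corollary}
  Let~\(G\) be a torsion-free hyperbolic group. Then~\(A\) detects ideals
  in \(\Cred(\B)\) if and only if \(\{x\in X\mid N_x\cong\Z\}\) is
  meagre.
\end{corollary}

\begin{proof}
  For \(g\neq e\), the normaliser of~\(\gen{g}\) is cyclic and equal to
  \(\Cent_G(g)\). If~\ref{en:tame_u} holds, then~\(H\) is virtually
  cyclic and torsion-free, hence cyclic. By~\eqref{eq:outside_H},
  \(\gen{g}\subseteq N_x\subseteq H\) whenever \(p(x)=1\). So our set is
  not meagre. Conversely, if it is not meagre, then one of the closed
  sets \(\{x\mid N_x=\gen{g}\}\) with \(g\neq e\) has non-empty interior.
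  This interior is clopen. Its indicator function~\(p\) is invariant
  under \(H\defeq\Cent_G(g)\), and \(p\gamma_t(p)=0\) for \(t\notin H\).
  Write \(pv=u^*\lambda_{g^m}\) with~\(v\) as in Lemma~\ref{lem:product}.
  Then \(H\), \(p\), \(g^m\) and~\(u\) satisfy~\ref{en:tame_u}.
\end{proof}

\section{Two families of counterexamples}
\label{sec:examples}

Both constructions use the following test for Kishimoto's condition.

\begin{lemma}
  \label{lem:fibrewise}
  Let~\(Y\) be a compact metrisable space and~\(S\) a separable, simple,
  unital \(\Cst\)-algebra. Let \(\theta\in\Aut(\Cont(Y,S))\) satisfy
  \(\theta(f)(\phi(y))=\theta_y(f(y))\) for a homeomorphism~\(\phi\)
  of~\(Y\) and \(\theta_y\in\Aut(S)\). If~\(\theta_y\) is outer for a
  dense set of \(y\in Y\), then~\(\theta\) satisfies Kishimoto's
  condition.
\end{lemma}

\begin{proof}
  An automorphism of a separable \(\Cst\)-algebra satisfies Kishimoto's
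  condition if and only if it moves a dense set of points in the
  spectrum, and outer automorphisms of simple \(\Cst\)-algebras satisfy
  it \cite[Theorem~2.13]{KM}. So if~\(\theta_y\) is outer, there is an
  irreducible representation~\(\pi\) of~\(S\) with
  \(\pi\circ\theta_y\not\cong\pi\). Then
  \(\pi\circ\mathrm{ev}_{\phi(y)}\circ\theta
  =\pi\circ\theta_y\circ\mathrm{ev}_y\) is not equivalent to
  \(\pi\circ\mathrm{ev}_{\phi(y)}\). The open subsets of the spectrum of
  \(\Cont(Y,S)\) are the sets \(W\times\widehat S\) with open
  \(W\subseteq Y\). Hence~\(\theta\) moves a dense set of points.
\end{proof}

\begin{theorem}
  \label{the:nonseparable}
  Let \(G=\Z\) or \(G=\Z/\ell\) for a prime~\(\ell\). There is an
  aperiodic action of~\(G\) on a unital, nuclear \(\Cst\)-algebra~\(A\)
  that induces the trivial action on~\(\widehat A\). Hence every
  non-trivial group carries an aperiodic Fell bundle that is not
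  topologically free.
\end{theorem}

\begin{proof}
  Let \(K\defeq\T\) if \(G=\Z\) and \(K\defeq(\Z/\ell)^\N\) if
  \(G=\Z/\ell\), written multiplicatively. Let~\(S\) be the crossed
  product of \(\Cont(K)\) by the translation action of~\(K\) with the
  discrete topology. Let~\(\rho_t\) be the inner automorphism of~\(S\)
  given by the canonical unitary for \(t\in K\). It translates
  \(\Cont(K)\) and fixes all the canonical unitaries. So
  \(t\mapsto\rho_t(s)\) is norm continuous on the compact group~\(K\) for
  each \(s\in S\). Hence
  \[
    \alpha_n(f)(t)\defeq\rho_{t^n}(f(t))
  \]
  defines an action of~\(G\) on the unital, nuclear \(\Cst\)-algebra
  \(A\defeq\Cont(K,S)\). Each irreducible representation of~\(A\) factors
  through a point evaluation, and each~\(\rho_t\) is inner. So the action
  on~\(\widehat A\) is trivial.

  For a countable dense subgroup \(\Lambda\subseteq K\), the subalgebra
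  \(S_\Lambda\defeq\Cont(K)\rtimes\Lambda\) of~\(S\) is separable and
  \(\rho\)-invariant. It is simple because~\(\Lambda\) acts freely and
  minimally. If a unitary in~\(S_\Lambda\) implements~\(\rho_t\) on
  \(\Cont(K)\), then its Fourier coefficients at all elements of
  \(\Lambda\setminus\{t\}\) vanish. So~\(\rho_t\) is outer
  on~\(S_\Lambda\) for \(t\notin\Lambda\). Let \(n\in G\setminus\{0\}\).
  The set of~\(t\) with \(t^n\in\Lambda\) is countable, and so its
  complement is dense. By Lemma~\ref{lem:fibrewise}, \(\alpha_n\)
  satisfies Kishimoto's condition on
  \(A_\Lambda\defeq\Cont(K,S_\Lambda)\).

  Now let \(b\in A\), let \(A_0\subseteq A\) be a non-zero hereditary
  subalgebra, and let \(0\neq a\in A_0^+\). Since \(a\) and~\(b\) have
  separable ranges, they belong to~\(A_\Lambda\) for some~\(\Lambda\).
  Kishimoto's condition for~\(b\) and
  \(\overline{aA_\Lambda a}\subseteq A_0\) implies it for \(b\)
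  and~\(A_0\). So~\(\alpha\) is aperiodic. For the last claim, extend the
  resulting Fell bundle over a cyclic subgroup by zero fibres.
\end{proof}

For an aperiodic action, \(A\) detects ideals in every \(\Cst\)-algebra
between \(A\) and \(A\rtimes_\red G\), see~\cite{KM2}. So even this
property does not imply topological freeness. This is the question left
open in \cite[Section~6]{KM2}.

\begin{proposition}
  \label{pro:bad}
  Let~\(H\) be a countable group with a non-trivial central
  subgroup~\(N\). Assume that \(H/N\) is infinite, or that \(N\) and
  \(H/N\) have the same prime order. Then~\(H\) acts on a separable,
  unital \(\Cst\)-algebra~\(A\) in such a way that~\(N\) acts by inner
  automorphisms and~\(A\) detects ideals in \(A\rtimes_\red H\).
\end{proposition}

\begin{proof}
  Let \(\Gamma\defeq H/N\) and \(K\defeq\widehat N\). If~\(\Gamma\) is
  infinite, let it act on \(Y\defeq K^\Gamma\) by the shift, and
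  let~\(K\) act by diagonal translations. In the other case,
  let~\(\Gamma\) act on \(Y\defeq K\) by translations, through an
  isomorphism \(\Gamma\cong K\). In both cases, the \(\Gamma\)-action has
  a dense orbit and commutes with~\(K\). And \(Y\cong T\times K\) as a
  \(K\)-space, where~\(T\) is \(\{y\in K^\Gamma\mid y(e)=1\}\) or a
  point. So~\(H\) acts on~\(Y\) by
  \[
    h(t,\chi)=(ht,\omega(h,t)\chi)
  \]
  for an action on~\(T\) and a continuous cocycle
  \(\omega\colon H\times T\to K\), both trivial on~\(N\).

  Let~\(\mu\) be the shift action of~\(H\) on the UHF algebra
  \(U\defeq\bigotimes_{H\times\N}M_2(\CC)\). It is pointwise outer
  because each \(h\neq e\) moves the central sequence given by a fixed
  rank-one projection in the factors \((e,j)\), \(j\in\N\). So
  \(S\defeq U\rtimes N\) is simple by \cite[Theorem~2.13]{KM}
  and~\eqref{eq:known}. Let \(u_n\in S\) be the canonical unitaries.
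  Since~\(N\) is central, \(\mu\) extends to~\(S\) by
  \(\mu_h(u_n)\defeq u_n\). Then \(\mu_n=\Ad u_n\) for \(n\in N\),
  and~\(\mu\) commutes with the dual action~\(\hat\mu\) of~\(K\), where
  \(\hat\mu_\chi(u_n)=\chi(n)u_n\).

  We claim that \(\mu_h\hat\mu_\chi\) is outer for \(h\notin N\). A
  unitary that implements it would have a non-zero Fourier coefficient
  \(b\in U\) at some \(n\in N\), and \(b\mu_n(a)=\mu_h(a)b\) for all
  \(a\in U\). Then \(b^*b\) and \(bb^*\) are central, so that~\(b\) is a
  multiple of a unitary. Thus \(\mu_{hn^{-1}}\) is inner on~\(U\), which
  is impossible.

  Let~\(H\) act on \(A\defeq\Cont(T,S)\) by
  \[
    \alpha_h(f)(ht)\defeq\mu_h\hat\mu_{\omega(h,t)}(f(t)).
  \]
  Then \(\alpha_n=\Ad u_n\) for \(n\in N\). Hence
  \(A\rtimes N\cong A\otimes\Cst(N)\cong\Cont(Y,S)\), where
  \(u_n^*\lambda_n\) corresponds to the function
  \((t,\chi)\mapsto\chi(n)\) and~\(A\) to the functions that do not
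  depend on~\(\chi\). Checking on these generators gives
  \[
    (\lambda_hf\lambda_h^*)(hy)=\mu_h\hat\mu_{\omega(h,t)}(f(y))
    \qquad\text{for }f\in\Cont(Y,S),\ y=(t,\chi).
  \]
  The subspaces \(\Cont(Y,S)\lambda_h\) form a Fell bundle
  over~\(\Gamma\). Its reduced section \(\Cst\)-algebra is
  \(A\rtimes_\red H\) because the conditional expectation onto
  \(A\rtimes N\) is faithful. It is aperiodic by
  Lemma~\ref{lem:fibrewise}.

  Let~\(J\) be a non-zero ideal in \(A\rtimes_\red H\).
  By~\eqref{eq:known}, \(J\cap\Cont(Y,S)=\Cont_0(W,S)\) for a non-empty,
  open, \(H\)-invariant set \(W\subseteq Y\). Let \((t_0,\chi_0)\) have a
  dense orbit. Then all points of \(\{t_0\}\times K\) have dense orbits,
  and so they lie in~\(W\). Since~\(K\) is compact,
  \(W_0\times K\subseteq W\) for an open neighbourhood~\(W_0\)
  of~\(t_0\). Thus \(0\neq\Cont_0(W_0,S)\subseteq J\cap A\).
\end{proof}

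\section{The groups for which detection of ideals implies aperiodicity}
\label{sec:groups}

\begin{theorem}
  \label{the:good}
  Let~\(G\) be finite of square-free order, infinite cyclic or infinite
  dihedral. Let~\(\B\) be a Fell bundle over~\(G\) with unit fibre~\(A\).
  The following are equivalent:
  \begin{enumerate}[wide,label=\textup{(\ref*{the:good}.\arabic*)}]
  \item \(A\) detects ideals in \(\Cred(\B)\);
  \item \(A\) supports \(\Cred(\B)\);
  \item \(\B\) is aperiodic.
  \end{enumerate}
  If~\(A\) has an essential ideal that is separable or of Type~I, then
  these conditions are also equivalent to
  \begin{enumerate}[wide,label=\textup{(\ref*{the:good}.\arabic*)},resume]
  \item \(\B\) is topologically free.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Under the extra assumption on~\(A\), aperiodicity and topological
  freeness are equivalent for all groups \cite[Theorem~9.8]{KM}.
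  By~\eqref{eq:known} and Theorems \ref{the:main} and~\ref{the:tame}, it
  suffices to verify~\ref{en:tame_v} if \(p_g\neq0\) for some
  \(g\neq e\).

  Let~\(G\) be finite. Since \(p_g\le p_{g^j}\) for all~\(j\), we may
  assume that~\(g\) has prime order. This prime does not divide
  \(m\defeq[\Cent_G(g):\gen{g}]\) because \(\abs{G}\) is square-free.
  So~\(g^m\) generates~\(\gen{g}\) and has the same centraliser as~\(g\).
  Lemma~\ref{lem:product} gives~\ref{en:tame_v} for~\(g^m\).

  Next let~\(g\) have infinite order. Then all its non-trivial powers
  have the same centraliser, which is cyclic and of index at most~\(2\)
  in~\(G\). So Lemma~\ref{lem:product} applies again.

  In the remaining case, \(G\) is infinite dihedral, \(g\) is a
  reflection, and \(p_k=0\) for all~\(k\) of infinite order. Then
  \(\Cent_G(g)=\gen{g}\) fixes \(v\defeq w_g\). Distinct reflections
  \(k,l\) satisfy \(p_kp_l\le p_{kl}=0\). So the sums in~\ref{en:tame_v}
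  are bounded by~\(1\).
\end{proof}

\begin{corollary}
  For~\(G\) as in Theorem~\textup{\ref{the:good}}, the unit fibre
  separates ideals in \(\Cred(\B)\) if and only if the restriction
  of~\(\B\) to \(A/I\) is aperiodic for each \(\B\)-invariant
  ideal~\(I\).
\end{corollary}

\begin{proof}
  These groups are exact. So~\(A\) separates ideals if and only if each
  \(A/I\) detects ideals in \(\Cred(\B|_{A/I})\), see
  \cite[Proposition~3.17]{KM}.
\end{proof}

Proposition~\ref{pro:bad} leads us to the following notions.

\begin{definition}
  A group~\(G\) is \emph{thin} if~\(\gen{g}\) has finite index in
  \(\Cent_G(g)\) for all \(g\neq e\). It is \emph{exceptional} if it is
  thin and amenable, but not virtually cyclic.
\end{definition}

Here finite groups count as virtually cyclic. Subgroups of thin groups
are thin.

\begin{lemma}
  \label{lem:thin}
  A thin group~\(G\) is finite, infinite cyclic or infinite dihedral in
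  each of the following cases:
  \begin{enumerate}
  \item \label{en:thin_normal}%
    \(G\) has a non-trivial, virtually cyclic, normal subgroup;
  \item \label{en:thin_local}%
    all finitely generated subgroups of~\(G\) are virtually cyclic;
  \item \label{en:thin_elementary}%
    \(G\) is elementary amenable.
  \end{enumerate}
  In particular, no exceptional group is elementary amenable or linear.
\end{lemma}

\begin{proof}
  An infinite virtually cyclic group has a characteristic infinite cyclic
  subgroup. So in case~\ref{en:thin_normal}, some \(g\neq e\) has a
  finite conjugacy class. Then~\(\gen{g}\) has finite index in~\(G\).
  If~\(G\) is infinite, it therefore has a finite normal subgroup with
  infinite cyclic or infinite dihedral quotient. This subgroup is trivial
  because non-trivial torsion elements have finite centralisers.

  Consider case~\ref{en:thin_local}. If~\(G\) is a torsion group, it is
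  locally finite. An infinite locally finite group has an infinite
  Abelian subgroup~\cite{HallK} and hence is not thin. If \(g\in G\) has
  infinite order, then each finitely generated subgroup containing~\(g\)
  is infinite cyclic or infinite dihedral by~\ref{en:thin_normal}.
  So~\(\gen{g}\) is normal in~\(G\), and~\ref{en:thin_normal} applies.

  Elementary amenable groups are built from finite and Abelian groups by
  a transfinite sequence of extensions and directed unions~\cite{Chou}.
  Thin Abelian groups are virtually cyclic.
  So~\ref{en:thin_elementary} follows by transfinite induction, using
  \ref{en:thin_normal} for extensions with non-trivial kernel
  and~\ref{en:thin_local} for directed unions. Finally, finitely
  generated, amenable, linear groups are virtually solvable by the Tits
  alternative. So \ref{en:thin_elementary} and~\ref{en:thin_local} give
  the claim about linear groups.
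\end{proof}

\begin{theorem}
  \label{the:classification}
  Let~\(G\) be a discrete group without exceptional subgroups. This
  holds, for instance, if~\(G\) is linear or all its amenable subgroups
  are elementary amenable. The following are equivalent:
  \begin{enumerate}[wide,label=\textup{(\ref*{the:classification}.\arabic*)}]
  \item \label{en:class_list}%
    \(G\) is finite of square-free order, infinite cyclic or infinite
    dihedral;
  \item \label{en:class_Fell}%
    each Fell bundle~\(\B\) over~\(G\) whose unit fibre detects ideals in
    \(\Cred(\B)\) is aperiodic;
  \item \label{en:class_action}%
    each action of~\(G\) on a \(\Cst\)-algebra~\(A\) that detects ideals
    in \(A\rtimes_\red G\) is aperiodic;
  \item \label{en:class_top}%
    each Fell bundle~\(\B\) over~\(G\) whose unit fibre is separable and
    detects ideals in \(\Cred(\B)\) is topologically free.
  \end{enumerate}
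\end{theorem}

\begin{proof}
  Theorem~\ref{the:good} gives
  \ref{en:class_list}\(\Rightarrow\)\ref{en:class_Fell}. Morita
  globalisation gives
  \ref{en:class_Fell}\(\Leftrightarrow\)\ref{en:class_action}, and
  \cite[Theorem~9.8]{KM} gives
  \ref{en:class_Fell}\(\Rightarrow\)\ref{en:class_top}.

  Assume~\ref{en:class_top}. This condition passes to subgroups because
  extending a Fell bundle by zero fibres does not change its reduced
  section \(\Cst\)-algebra. The actions in Proposition~\ref{pro:bad} are
  not topologically free. So~\(G\) has no subgroup whose order is the
  square of a prime. If~\(\gen{g}\) had infinite index in \(\Cent_G(g)\)
  for some \(g\neq e\), then it would have infinite index in a countable
  subgroup of \(\Cent_G(g)\), and Proposition~\ref{pro:bad} would apply
  as well. So~\(G\) is thin. Since it has no exceptional subgroups, all
  its amenable subgroups are virtually cyclic.

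  Let \(H\subseteq G\) be a non-trivial, finitely generated subgroup. It
  has countably many amenable subgroups. Suppose that \(\Rad(H)\) is
  trivial. Then Lemma~\ref{lem:boundary} says that the canonical faithful
  trace vanishes on each proper ideal in \(\Cred(H)\). So \(\Cred(H)\) is
  simple, and the trivial action of~\(H\) on~\(\CC\)
  contradicts~\ref{en:class_top}. Hence \(\Rad(H)\) is non-trivial. It is
  virtually cyclic, and so is~\(H\) by
  Lemma~\ref{lem:thin}.\ref{en:thin_normal}. By
  Lemma~\ref{lem:thin}.\ref{en:thin_local}, \(G\) is finite, infinite
  cyclic or infinite dihedral. If it is finite, its order is square-free
  by Sylow's Theorem.
\end{proof}

\begin{remark}
  Removing the assumption on~\(G\) in Theorem~\ref{the:classification}
  would require progress in group theory. Suppose that~\(G\) is an
  amenable, infinite, simple group with \(H^2(G,\T)=0\) whose proper
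  non-trivial subgroups all have prime order. We do not know whether such
  a group exists. It would satisfy~\ref{en:class_Fell}. Indeed,
  let~\(p\) be the indicator function of the invariant set
  \(\{x\mid N_x=G\}\), which is clopen because~\(G\) is finitely
  generated. If \(p\neq0\), then the fibres of~\(pD\) are isomorphic to
  \(\Cst(G)\). They are noncommutative and have characters. So the
  commutator ideal of~\(pD\) violates~\ref{en:main_D}. If \(p=0\), then
  \(p_kp_l=0\) for distinct conjugate elements \(k,l\), because these
  generate~\(G\). So any \(w_g\neq0\) with \(g\neq e\)
  satisfies~\ref{en:tame_v}.
\end{remark}

\end{document}
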